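\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGU}{\mathrm{PGU}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\case}[1]{\par\medskip\noindent\emph{#1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Generalised Saxl graphs of diagonal type groups]{On the generalised Saxl graphs of\\ primitive groups of diagonal type}
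\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalised Saxl graph of a finite permutation group joins two points when some base of minimum size contains both, and the group is semi-Frobenius if this graph is complete. We classify the semi-Frobenius primitive groups of diagonal type, settling all the cases left open by Freedman, Huang, Lee and Rekv\'enyi. As an application, we prove that any two vertices have a common neighbour for every primitive group of diagonal type with base size at least three. We also settle the last open case of the common neighbour and arc-transitivity problems for primitive groups with socle $\LL_2(q)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G\le\mathrm{Sym}(\Omega)$ be a finite permutation group. A set of points is a \emph{base} if only the identity fixes all of them, and $b(G)$ denotes the least size of a base. When $b(G)\ge2$, the \emph{generalised Saxl graph} $\Sigma(G)$ has vertex set $\Omega$, and its edges are the pairs contained in a base of size $b(G)$. It was introduced by Burness and Giudici \cite{BG} for $b(G)=2$, and by Freedman, Huang, Lee and Rekv\'enyi \cite{FHLR} in general.

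Our main concern is with primitive groups of diagonal type. Here $|\Omega|=|T|^{k-1}$ and
\[
T^k\trianglelefteq G\le T^k.(\Out(T)\times S_k),
\]
where $T$ is a non-abelian simple group and $k\ge2$. The group $P\le S_k$ induced on the factors of $T^k$ is the \emph{top group}. The base sizes of these groups are known, by work of Fawcett \cite{F} and Huang \cite{H}.

\subsection{Complete graphs}

Following \cite{FHLR}, we call $G$ \emph{semi-Frobenius} if $\Sigma(G)$ is complete. A partial classification of the semi-Frobenius groups of diagonal type is given in \cite[Theorem 1.5 and \S3.1]{FHLR}. It leaves two cases open. In the first, $k=2$, $P=S_2$ and $T$ is of Lie type. In the second, $k\in\{|T|^m+1,|T|^m+2\}$ and $S_k\not\le G$. In the first case, $T^2.(\Out(T)\times S_2)$ is known not to be semi-Frobenius when $T=\LL_2(q)$ with $q\ge11$ \cite[Proposition 3.16]{FHLR}. More recently, Huang and Roney-Dougal \cite[Theorem 1(i)]{HR} showed that for $k=2$ a pair of points lies in a base of size $b(G)$ whenever its stabiliser is as small as possible.

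We complete the classification. If $k=2$, then we identify $\Omega$ with $T$, so that the stabiliser $H$ of $1$ satisfies
\[
T\le H\le A:=\Aut(T)\times\la\iota\ra,
\]
where $\iota$ is inversion. For linear and unitary groups, $\gamma$ is the inverse-transpose automorphism (with respect to an orthonormal basis in the unitary case).

\begin{thm}\label{t:main}
Let $G$ be a primitive group of diagonal type with socle $T^k$ and top group $P$.
\begin{itemize}
\item[\rm(i)] If $k=2$, then $G$ is not semi-Frobenius if and only if either $T$ appears in Table~\ref{tab:main} and $H\ge H_0$, or $(T,H)$ is one of
\begin{equation}\label{e:small}
(A_5,A_5\times\la\iota\ra),\quad(A_6,S_6\times\la\iota\ra),\quad(A_6,\PGL_2(9)\times\la\iota\ra).
\end{equation}
\item[\rm(ii)] If $k\ge3$, then $G$ is semi-Frobenius if and only if $P\in\{A_k,S_k\}$ and one of the following holds:
\begin{itemize}
\item[\rm(a)] $k=|T|$;
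\item[\rm(b)] $S_k\le G$ and $k\in\{|T|-2,|T|^m-1,|T|^m\}$ for some $m\ge1$;
\item[\rm(c)] $k=|T|^2-2$, $T\in\{A_5,A_6\}$ and $G=T^k.(\Out(T)\times S_k)$; or
\item[\rm(d)] $S_k\not\le G$ and $k\in\{|T|^m+1,|T|^m+2\}$ for some $m\ge1$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{table}[ht]
\caption{The exceptions in Theorem \ref{t:main}(i).}\label{tab:main}
\begin{tabular}{ll}
\toprule
$T$&$H_0$\\ \midrule
$\LL_2(q)$, $7\le q\ne9$&$\PGL_2(q)\times\la\iota\ra$\\
$\UU_3(q)$ ($q\ge3$), $\UU_4(2)$, $\UU_5(2)$&$\la\PGU_n(q),\gamma\iota\ra$, where $T=\UU_n(q)$\\
$\LL_3(4)$&$\la\PGL_3(4),\gamma\ra\times\la\iota\ra$\\
$\UU_4(3)$, $\UU_6(2)$, $\Omega_7(3)$&$A$\\
\bottomrule
\end{tabular}
\end{table}

Taking $H=A$ gives a statement about simple groups.

\begin{cor}\label{c:simple}
The following are equivalent for a non-abelian finite simple group $T$.
\begin{itemize}
\item[\rm(i)] For each $1\ne x\in T$ there exists $y\in T$ such that no non-trivial automorphism centralises both $x$ and $y$, and no automorphism inverts both.
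\item[\rm(ii)] $T$ is not isomorphic to $\LL_2(q)$, $\UU_3(q)$, $\LL_3(4)$, $\UU_4(2)$, $\UU_4(3)$, $\UU_5(2)$, $\UU_6(2)$ or $\Omega_7(3)$.
\end{itemize}
\end{cor}

For comparison, Leemans and Liebeck \cite{LL} find a generating pair of this kind, with $x$ a suitably chosen involution, whenever $T$ is not $\LL_2(q)$, $\LL_3(q)$, $\UU_3(q)$ or $A_7$. As in \cite{HR,LL}, we usually choose $y$ so that its centraliser in $\Aut(T)$ is a torus. Since our $x$ is arbitrary, we replace counting by geometric arguments in the classical groups.

\subsection{Common neighbours and arc-transitivity}

It was conjectured in \cite{BG} for $b(G)=2$, and in \cite{FHLR} in general, that any two vertices of $\Sigma(G)$ have a common neighbour when $G$ is primitive. Rizzoli and Thomas \cite{RT} have constructed counterexamples of every base size, none of which is almost simple or of diagonal type.

\begin{thm}\label{t:cnc}
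Let $G$ be a primitive group of diagonal type with $b(G)\ge3$. Then any two vertices of $\Sigma(G)$ have a common neighbour.
\end{thm}

We do not treat the diagonal type groups with $b(G)=2$. For these the same conclusion is conjectured in \cite{RT}, and it is proved in \cite[Theorem 5.6]{Hthesis} when $P\notin\{A_k,S_k\}$.

For almost simple groups with socle $\LL_2(q)$, both the common neighbour problem and the arc-transitivity problem are solved in \cite{BH,FHLR}, except when the point stabiliser has type $\GL_2(q^{1/2})$, $q\ge16$ and $|G:\LL_2(q)|$ is even. Our last result deals with this case.

\begin{thm}\label{t:l2}
Let $G$ be a primitive group with socle $\LL_2(q)$. Then any two vertices of $\Sigma(G)$ have a common neighbour. If the point stabiliser has type $\GL_2(q^{1/2})$ and $q\ge16$, then $\Sigma(G)$ is not $G$-arc-transitive. Hence \cite[Theorem 1.9]{FHLR} holds without its parity hypothesis.
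\end{thm}

\subsection*{Organisation}
Section~\ref{s:pre} collects the results that we quote. We treat diagonal type groups with $k=2$ in Section~\ref{s:two}, those with $k\ge3$ in Section~\ref{s:many}, and groups with socle $\LL_2(q)$ in Section~\ref{s:as}. Our arguments need no computer calculations, although some of the quoted results do. Facts about individual small groups are taken from \cite{ATLAS}.

\section{Preliminaries}\label{s:pre}

\subsection{Diagonal type groups}

Until Section~\ref{s:as}, $G$ is as in Theorem~\ref{t:main}, and $\ell$ is defined by $|T|^{\ell-1}<k\le|T|^\ell$. We use freely the theorem of Guralnick and Kantor \cite{GK} that each non-identity element of $T$ lies in a generating pair.

\begin{thm}[{\cite[Theorem 3 and Corollary 2.6]{H}}]\label{t:H}
If $k=2$, then $b(G)=3$, except that $b(G)=4$ when $T\in\{A_5,A_6\}$ and $H=A$. If $P\notin\{A_k,S_k\}$, then $b(G)=2$. Suppose that $k\ge3$ and $P\in\{A_k,S_k\}$. Then $b(G)=\ell+2$ in cases {\rm(a)--(c)} of Theorem~\ref{t:main}{\rm(ii)}, and $b(G)=\ell+1$ otherwise. If also $k\ge|T|-3$, then $A_k\le G$.
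\end{thm}

\begin{prop}[{\cite[\S3.1]{FHLR}}]\label{p:known}
Theorem~\ref{t:main}{\rm(i)} holds if $T$ is alternating or sporadic. If $b(G)=2$, then $G$ is not semi-Frobenius. Suppose that $k\ge3$ and $P\in\{A_k,S_k\}$. Then $G$ is semi-Frobenius if $b(G)=\ell+2$. It is not semi-Frobenius if $b(G)=\ell+1$ and either $k\ge|T|^{\ell-1}+3$ or $S_k\le G$.
\end{prop}

The points of $\Omega$ are the classes $[\mathbf a]$ of tuples $\mathbf a\in T^k$ under simultaneous left multiplication by $T$. The socle acts by right multiplication, and the stabiliser of $[\mathbf1]$ lies in $\Aut(T)\times S_k$. As in \cite{F,H}, we regard $\mathbf a_1,\dots,\mathbf a_m\in T^k$ as the rows of an array with columns $c_1,\dots,c_k\in T^m$. Then $(\alpha,\pi)$ fixes every $[\mathbf a_i]$ if and only if there exists $g\in T^m$ with $c_{j^\pi}=gc_j^\alpha$ for all $j$. Let $\Gamma_m=T^m{:}\Aut(T)$ be the group of these maps $c\mapsto gc^\alpha$. We call a multiset in $T^m$ \emph{rigid} if its stabiliser in $\Gamma_m$ is trivial.

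\begin{lem}\label{l:columns}
\begin{itemize}
\item[\rm(i)] Suppose that the columns form a rigid multiset. If they are distinct, or if $A_k\le G$, $S_k\not\le G$ and exactly one pair of columns coincide, then $\{[\mathbf1],[\mathbf a_1],\dots,[\mathbf a_m]\}$ is a base for $G$.
\item[\rm(ii)] If $3\le r\le|T|^m-3$, then $T^m$ has a rigid subset of size $r$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), an element fixing these points has $\alpha=1$, and $\pi$ only permutes equal columns. For (ii), Theorem~\ref{t:H} shows that $T^r.(\Out(T)\times S_r)$ has a base of size at most $m+1$, and we take the corresponding columns.
\end{proof}

\subsection{Partners}

Let $k=2$. For $x,y\in T$, set $K(x,y)=A_x\cap A_y$. This group consists of the automorphisms centralising $x$ and $y$, and the \emph{anti-automorphisms} $\alpha\iota$ such that $\alpha$ inverts $x$ and $y$. If $b(G)=3$, then $x$ is adjacent to $1$ if and only if $K(x,y)\cap H=1$ for some $y$. We call $y$ a \emph{partner} of $x$ if $K(x,y)=1$. Since $A_x\le A_{x^i}$, it suffices to consider $x$ of prime order (compare \cite[Lemma 3.12]{FHLR}). When seeking a partner, we may replace $x$ by any $\Aut(T)$-conjugate.

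The next lemma will be used to exclude field automorphisms.

\begin{lem}\label{l:field}
Let $Q=p^a$ with $p$ prime. Suppose that the order of $\eta\in\overline{\F}_p^{\times}$ divides $Q-1$ or $Q+1$ and exceeds $\sqrt Q+1$. If $\eta^{p^i}=\eta^{\pm1}$, then $a$ divides $i$.
\end{lem}

\begin{proof}
Such integers $i$ are the multiples of some divisor $j$ of $a$. If $j<a$, then $|\eta|\le p^j+1\le\sqrt Q+1$.
\end{proof}

\section{Diagonal type groups with two factors}\label{s:two}

In this section $k=2$. Until \S\ref{ss:val}, $T$ is a group of Lie type over $\F_q$ in characteristic $p$, and is not alternating. The element $x\in T$ has prime order, and $K=K(x,y)$. We regard $\LL_3(2)$, $\mathrm{PSp}_4(3)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\LL_2(7)$, $\UU_4(2)$, $\UU_3(3)$ and $\LL_2(8)$, respectively.

If $T$ is classical, then $V$ is its natural module, of dimension $n$ over $F=\F_q$ (or $F=\F_{q^2}$ in the unitary case), and a \emph{point} is a $1$-space. We identify elements of $T$ with preimages, acting on the left. Apart from the graph automorphisms of $\LL_n(q)$, $\mathrm{Sp}_4(2^f)$ and $\mathrm P\Omega_8^+(q)$, automorphisms are induced by semisimilarities \cite[Chapter 2]{KL}. We say that $g$ induces $\alpha\iota$ if it induces $\alpha$. Let $d$ be $(n,q-1)$ in the linear case, $(n,q+1)$ in the unitary case, and $(2,q-1)$ otherwise.

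\subsection{Linear groups}

The first assertion below is essentially \cite[Lemma 3.4]{HR}, and the simultaneous inversion at the end of the proof goes back to Singerman \cite{S}.

\begin{prop}\label{p:l2}
Let $T=\LL_2(q)$. If $x$ fixes a point, then it has a partner. Moreover, $G$ is semi-Frobenius if and only if $H_0\not\le H$.
\end{prop}

\begin{proof}
Let $S$ be the pointwise stabiliser in $\PGL_2(q)$ of two points $\alpha,\beta$, and let $y$ generate $S\cap T$. By Lemma~\ref{l:field} (which is not needed for prime $q$), $A_y$ consists of $S$ and the elements $\sigma\iota$ with $\sigma\in\PGL_2(q)$ interchanging $\alpha$ and $\beta$. If $x$ does not stabilise $\{\alpha,\beta\}$, then $K\cap S$ fixes a third point and is trivial. In particular, $K=1$ if $x$ fixes $\alpha$ but not $\beta$.

Suppose that $x$ fixes no point, so that it lies in a cyclic subgroup $C\le\PGL_2(q)$ of order $q+1$. The involutions in the dihedral normaliser of $C$ that lie outside $C$ invert $x$, and they meet every coset of $T$. Thus if $H_0\not\le H$, then one of them, say $\sigma$, satisfies $\sigma\iota\notin H$. It has at least three $2$-cycles and agrees with $x$ on at most two points, so some $2$-cycle $\{\alpha,\beta\}$ is not stabilised by $x$. Then $K=\{1,\sigma\iota\}$ meets $H$ trivially. On the other hand, for an arbitrary $y$, either $y$ commutes with $x$, or $\la x,y\ra$ is absolutely irreducible. In the latter case the matrix $xy-yx$ is invertible and inverts both $x$ and $y$. Hence $K\cap H_0\ne1$ for all $y$.
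\end{proof}

Now let $T=\LL_n(q)$ with $n\ge3$. Write $V=\la v\ra\oplus W$ and identify $W$ with $\F_{q^{n-1}}$. Let $S\le\PGL_n(q)$ consist of the maps that fix $v$ and multiply $W$ by a field element, and let $y$ generate $S\cap T$, so that $|y|=(q^{n-1}-1)/d$. Then $y$ is self-adjoint for each of the symmetric forms $B_s$, $s\ne0$, given by
\[
B_s(v,v)=1,\qquad B_s(v,W)=0,\qquad B_s(u,w)=\Tr(suw)\quad(u,w\in W).
\]
If $T\ne\LL_3(4)$, then Lemma~\ref{l:field} shows that $A_y$ consists of $S$ and the adjoint maps of the forms $B_s$. If $T=\LL_3(4)$, we must also include their products with $\sigma_0\iota$, where $\sigma_0$ fixes $v$ and acts on $W$ by $w\mapsto w^4$. In all cases,
\begin{equation}\label{e:lin}
xW\ne W\ \Longrightarrow\ K\cap S=1.
\end{equation}
Indeed, an element of $K\cap S$ stabilises the hyperplane $W\cap xW$ of $W$, so it is scalar on $W$. If it were non-trivial, then $x$ would stabilise its eigenspace $W$.

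\begin{prop}\label{p:ln}
If $T=\LL_n(q)$ with $n\ge3$ and $T\ne\LL_3(4)$, then $x$ has a partner.
\end{prop}

\begin{proof}
If $x$ has an eigenvector $v$, choose a complement $W$ with $xW\ne W$. Then the adjoint of $x$ for $B_s$ stabilises $W$, so it is not a multiple of $x$, and $K=1$.

Otherwise, take any $v\ne0$, put $b=xv-v$, and choose a hyperplane $W$ containing $b$ but neither $v$ nor $xb$. Then \eqref{e:lin} applies, and $W=\la b\ra\oplus U$, where $U=W\cap x^{-1}W$. Suppose that for every choice of field structure on $W$, the adjoint of $x$ for some $B=B_s$ is $\lambda x$. As $B(xv,v)=1$, we have $\lambda=1$. Thus $B(b,U)=B(v,xU)=0$, and this determines $B|_W$ up to a scalar from the field structure, $b$ and $U$. So transporting the field structure by an element of $\GL(U)$, extended to fix $b$, transports $B|_W$ in the same way.

Let $n\ge4$, and let $z\in\mathrm{End}(U)$ be $x$ followed by the projection $W\to U$. Then $z$ is not scalar, since $x$ has no eigenvector, and all its $\GL(U)$-conjugates are self-adjoint for $B|_U$. As $T\ne\LL_4(2)$, their span contains every map of trace zero. Applying this to the nilpotent maps of rank one, we see that the non-degenerate symmetric form $B|_U$ is alternating, so $q$ is even. However, we may choose the field structure so that $b=1$ and $U=\{u:\Tr(su)=0\}$, where $s\notin\F_q$ and $\Tr(s)\ne0$. Then $\Tr(su^2)=\Tr(s^{1/2}u)^2$ does not vanish on $U$, a contradiction.

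Let $n=3$ and $U=\la u\ra$. Since $x$ is irreducible, $xb\notin\la v,b\ra$, and so the equation $B(xb,u)=B(b,xu)$ determines $B(u,u)/B(b,b)$ from $x$ alone. If $q\ge4$, then rescaling $U$ changes this ratio. If $q=3$, then the choices $b=1$ and $s\in\{1,1+\sqrt{-1}\}$ give forms of different discriminants. In both cases we have a contradiction.
\end{proof}

\begin{prop}\label{p:l34}
Let $T=\LL_3(4)$. If $|x|\ne2$, then $x$ has a partner. Moreover, $G$ is semi-Frobenius if and only if $H_0\not\le H$.
\end{prop}

\begin{proof}
Here $|y|=5$. If $|x|=7$, then $\la x,y\ra=T$ and $x$ is not inverted in $\PGL_3(4)$. Thus a non-trivial element of $K$ is the adjoint map of some $B_s$, and the previous proof gives $y$ with $K=1$. So the elements of orders $5$ and $7$ have partners.

Let $|x|\le3$, and suppose that $x$ fixes $v$ but not $W$. Then $\la v\ra$ is the only proper non-zero $\la x,y\ra$-invariant subspace, so $K\le\PGL_3(4)\times\la\iota\ra$. By \eqref{e:lin}, $K\le\la\sigma\iota\ra$ for an involution $\sigma\in T$ stabilising $\la v\ra$ and $W$. The group $T_{\la v\ra}$ acts as $\F_4^2{:}\SL_2(4)$ on the affine plane of complements to $\la v\ra$, and we write $\bar g$ for the linear part of $g$. If $|x|=3$, then $\la\bar x,\bar y\ra=\SL_2(4)$, so $\bar x$ and $y$ leave at most one candidate for $\sigma$. Conjugating $x$ by a translation, we can arrange that $\sigma$ moves the unique fixed point of $x$ in this plane. Then $K=1$.

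Now let $|x|=2$, say $xw=w+f(w)v$. If $\iota\notin H$, then we have just found $y$ with $K\cap H=1$. If $y$ is any element with $\la x,y\ra$ irreducible, then $B(y^iv,y^jv)=f(y^{i+j}v)$ defines a non-degenerate symmetric form for which $x$ and $y$ are self-adjoint. So $K$ meets $\PGL_3(4)\gamma\iota$, and $|K|=2$ if $\la x,y\ra=T$. Conjugation by the centraliser of $x$ in $\PGL_3(4)$ moves this anti-automorphism through all three cosets of $T$ in $\PGL_3(4)\gamma\iota$. Thus $G$ is semi-Frobenius if $H_0\not\le H$.

It remains to show that $K\cap H_0\ne1$ when $\la x,y\ra$ is reducible. By duality we may assume that $\la x,y\ra\le\F_4^2{:}\SL_2(4)$, with $x:w\mapsto\bar xw+t$ and $\bar xt=t$. If $\la x,y\ra$ is a $2$-group, then its centre lies in $K$. If it is not, and $\bar y^2=1$, then $\bar x$ and $\bar y$ are non-commuting involutions, and the translation by some vector fixed by $\bar x$ inverts $x$ and $y$. So we may assume that $y=\bar y$ has order $3$ or $5$. If $t=0$, then the scalars of $\GL_2(4)$ lie in $K$. If $t\ne0$ is not an eigenvector of $y$, then some involution of $\SL_2(4)$ fixing $t$ inverts $x$ and $y$. If $t$ is an eigenvector and $\bar x=1$, then $K$ contains a non-trivial element of $\GL_2(4)$ fixing $t$. In the remaining case, $V$ has an eigenbasis $e_1,e_2,e_3$ for $y$ such that $x$ has axis $\la e_1,e_2\ra$ and centre $\la e_1+e_2\ra$. Interchanging $e_1$ and $e_2$ then inverts $x$ and $y$.
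\end{proof}

\subsection{Symplectic groups}

The first two lemmas will also be used for other classical groups.

\begin{lem}\label{l:chiral}
Let $y\in\mathrm{Sp}(V)$, $\mathrm{SU}(V)$ or $\Omega(V)$, and let $z$ be the number of scalars in this group. Suppose that $y$ acts on a subspace $W=\F_Q$ as multiplication by $\theta$, where $|\theta^z|>\sqrt Q+1$. Then $W$ is an irreducible $\la y\ra$-module that is not self-dual. Any semisimilarity that stabilises $W$ and induces an element of $A_y$ is linear and commutes with $y$.
\end{lem}

\begin{proof}
Here duality is twisted by the field involution in the unitary case. By Lemma~\ref{l:field}, applied to $\theta^z$, an equation $\theta^{p^i}=\lambda\theta^{\varepsilon}$ with $\lambda^z=1$ and $\varepsilon=\pm1$ forces $p^i$ to be a power of $Q$, and $\lambda=\varepsilon=1$. All the assertions follow.
\end{proof}

For $V$ symplectic or unitary of dimension $2m\ge4$, a \emph{Lagrangian} is a totally isotropic $m$-space. Put $\delta(W)=\dim(W\cap xW)$ for each Lagrangian $W$.

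\begin{lem}\label{l:lag}
Suppose that $T\notin\{\UU_4(2),\UU_4(3),\UU_6(2)\}$. If $\delta$ is not constant and takes a value strictly between $0$ and $m$, then $x$ has a partner.
\end{lem}

\begin{proof}
By primitivity, the graph that joins complementary Lagrangians is connected. Hence $V=W\oplus W'$ for Lagrangians with $0<\delta(W)<m$ and $\delta(W')\ne\delta(W)$. Let $Q=|W|$, and let $\theta\in\F_Q$ have order $Q-1$ in the symplectic case and $(Q-1)/(q+1)$ in the unitary case. Identify $W$ with $\F_Q$ so that $W\cap xW=\la1,\theta,\dots,\theta^{\delta(W)-1}\ra$. Let $y\in T$ stabilise $W'$ and act as $\theta$ on $W$. Lemma~\ref{l:chiral} applies, since $q^m-1>d(q^{m/2}+1)$ in the symplectic case and $q^m-1>d(q+1)$ in the unitary case.

The only proper non-zero submodules for $y$ are $W$ and $W'$. In particular $y$ fixes no point, so $A_y$ involves no graph automorphism when $T=\mathrm{Sp}_4(2^f)$. Now $K$ permutes $\{W,W'\}$ and preserves $\delta$, so it stabilises $W$. Thus $g\in K$ is a similarity that multiplies $W$ by a field element. As $g$ stabilises $W\cap xW$, it is scalar on $W$, and hence on $W'$. If the two scalars differ, then $x$ permutes $\{W,W'\}$, contrary to $\delta(W)\ne\delta(W')$.
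\end{proof}

\begin{prop}\label{p:sp}
If $T=\mathrm{PSp}_{2m}(q)$ with $m\ge2$, then $x$ has a partner.
\end{prop}

\begin{proof}
Suppose first that $\delta$ has constant value $c$. Let $x$ fix $a$ points, and let $z$ be the number of points $\la v\ra$ with $(v,xv)=0$. Counting the pairs $(W,\la v\ra)$ with $v,xv\in W$ gives
\begin{equation}\label{e:count}
(q^m+1)(q^{m-1}+1)(q^c-1)=(q-1)(aq^{m-1}+z).
\end{equation}
The number $1+(q-1)z$ of zeros of a quadratic form in $2m$ variables is divisible by $q^{m-1}$, so $c\ge m-1$. As $x$ is not scalar, $c=m-1$. Thus $x$ fixes no Lagrangian, so it is semisimple and $V=V_1\perp V_2$ with $x$ irreducible on $V_1$. Considering sums of Lagrangians of $V_1$ and $V_2$, we see that $x$ is scalar on $V_2$, and that the function $\delta$ for $V_1$ has constant value $r-1$, where $\dim V_1=2r$. If $r\ge2$, then \eqref{e:count} for $V_1$, with $a=0$, forces $(v,xv)=0$ for all $v\in V_1$. Then $x^2=1$ on $V_1$, contradicting irreducibility. If $r=1$, then a Lagrangian $W$ with $W\cap V_1=0$ has $\delta(W)=\dim(W\cap V_2)=m-2$. Hence $\delta$ is not constant.

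By Lemma~\ref{l:lag}, we may assume that its values are $0$ and $m$. The graph that joins Lagrangians meeting in codimension one is connected, and $\delta$ changes by at most $2$ along its edges. So $m=2$ and $q\ge4$. If $x$ is scalar on a Lagrangian, then every neighbour has $\delta\ge1$ and is therefore fixed. By connectivity, some fixed Lagrangian $W$ has $x|_W$ non-scalar. Some Lagrangian $W'$ complementary to $W$ is not fixed, since otherwise $x$ would fix every point outside $W$. Choose $y$ as in Lemma~\ref{l:lag}, but now with $x|_W$ not normalising the field $\F_Q$. An element of $K$ multiplies $W$ by a field element and commutes with $x|_W$ up to sign, so it is scalar on $W$. We conclude as before.
\end{proof}

\subsection{Unitary and orthogonal groups}

Write $V=V_0\perp V_1$ and $Q=|V_1|^{1/2}$. A \emph{standard} element $y\in T$ is one represented by an isometry that is trivial on $V_0$ and is given on $V_1$ as follows.
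\begin{itemize}
\item[(A)] $V$ is unitary with $n\ge3$, or orthogonal with $nq$ odd and $n\ge7$. Here $V_0=\la e\ra$. If $V_1=W\oplus W'$ with both summands totally singular, let $S$ be a cyclic group of isometries of order $Q-1$, irreducible on each summand. Otherwise, let $S$ be an irreducible cyclic group of isometries of order $Q+1$. Let $y$ generate $S\cap T$, so that $|y|=|S|/d>\sqrt Q+1$.
\item[(B)] $V$ is orthogonal with $n\ge8$ even. Here $V_0=\la e,f\ra$, with $e,f$ singular and $(e,f)=1$. If $V_1$ has minus type, then $y$ is irreducible on it, of order $(Q+1)/d$. Otherwise, $V_1$ is an orthogonal sum of minus type spaces of dimensions $2$ and $n-4$, on which $y$ is irreducible of orders $q+1$ and $Q/q+1$.
\end{itemize}
The algebra $E=F[y|_{V_1}]$ is a field or a product of two fields. It carries the adjoint involution $a\mapsto\bar a$, which inverts $y$. We have $V_1\cong E$ as $E$-modules, and we call the generators of $V_1$ \emph{cyclic}. There are cyclic vectors of every norm.

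The group $A_y$ is induced by semisimilarities stabilising $V_0$ and $V_1$. (For $\mathrm P\Omega_8^+(q)$, note that $y$ fixes a singular point but no totally singular $4$-space.) By Lemma~\ref{l:field}, the automorphisms in $A_y$ act $E$-linearly on $V_1$, while the anti-automorphisms act semilinearly with respect to $a\mapsto\bar a$. Therefore, if $b$ is cyclic, then an automorphism in $A_y$ fixing $\la b\ra$ is scalar on $V_1$, and an anti-automorphism in $A_y$ fixing $\la b\ra$ acts as a multiple of
\[
\sigma_b:ab\mapsto\bar ab\qquad(a\in E).
\]

\begin{lem}\label{l:rotate}
Let $n\ge4$, and let $b,c\in V_1$ be linearly independent. Then there is a standard $y$ such that $b$ or $c$ is cyclic, and $\la b\ra$ and $\la c\ra$ lie in different $A_y$-orbits.
\end{lem}

\begin{proof}
Let $L=\GU(V_1)$ or $\Omega(V_1)$, fix a standard $y$, and let $X$ be the $A_y$-orbit of a cyclic point in the $L$-orbit of $\la b\ra$. Then $|X|\le(Q+1)/2$ in case (A), and $|X|\le(q+1)(Q/q+1)$ in case (B). So $X$ is smaller than every $L$-orbit on points. The sets $\{g\in L:g\la b\ra\in X\}$ and $\{g\in L:g\la c\ra\in X\}$ are unions of left cosets of $L_{\la b\ra}$ and $L_{\la c\ra}$, and the first is neither empty nor $L$. These two stabilisers generate $L$, with one exception treated below; indeed, they are distinct maximal subgroups unless $L=\GU_3(2)$. Hence some $g$ lies in just one of the sets, and $g^{-1}yg$ is as required.

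In the exceptional case, $L=\GU_3(2)$ and $b,c$ are orthogonal and non-isotropic, so the stabilisers generate the stabiliser of an orthonormal frame. Since $S$ permutes three of the four frames cyclically, we can choose $X$ not to be a union of frames, and the same argument applies.
\end{proof}

We say that $x$ has \emph{rank one} if it is a scalar multiple of a transvection or a reflection.

\begin{lem}\label{l:A}
In case {\rm(A)}, $x$ has a partner, unless possibly it has rank one and is one of the following, up to scalars: a unitary transvection; a unitary reflection with $n$ even; or an orthogonal reflection whose axis has minus type.
\end{lem}

\begin{proof}
Let $e$ be non-singular and not an eigenvector of $x$, and let $b_\pm$ be the projections of $x^{\pm1}e$ to $V_1=e^\perp$. The automorphisms in $K$ fix $\la b_+\ra$ and $\la b_-\ra$, and the anti-automorphisms interchange them. An automorphism in $K$ that is scalar on $V_1$ is trivial, since $x$ moves $\la e\ra$. We call $e$ \emph{tangent} if $b_+$ is singular; then so is $b_-$, and $(xe,e)\ne0$.

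\case{Case 1. $n\ge4$ and the minimal polynomial of $x$ has degree at least three.}

We can choose $e$ with $e,xe,x^2e$ independent. Indeed, suppose that $v$ is a singular vector with this property, and take a non-singular $u\in v^\perp$. Every vector $e=u+tv$ is non-singular, and $e\wedge xe\wedge x^2e$ is a cubic in $t$. This suffices if $|F|\ge4$. If $|F|=3$, then $|x|$ is odd and the unsuitable vectors lie in the proper subspace $\ker(x-1)^2$. Now $b_+$ and $b_-$ are independent, and Lemma~\ref{l:rotate} gives $K=1$.

\case{Case 2. $n$ is odd, and either $n=3$ or the minimal polynomial is quadratic.}

Suppose that $e$ is tangent and $e^\perp$ is hyperbolic. Choose $W\ni b_+$ and $W'\not\ni b_-$. The anti-automorphisms in $A_y$ interchange $W$ and $W'$, so none lies in $K$. An element of $K\cap S$ fixes $e$ and $\la xe\ra$, so it fixes $b_+$ and is trivial. It therefore suffices to find such an $e$.

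If $n=3$ and $x$ has a cubic minimal polynomial, then $x$ has at most three invariant $2$-spaces. As $3(q+1)<q^3+1$, some isotropic $u$ lies in none of them. Let $\la e\ra=\la u,xu\ra^\perp$. Then $\la b_-\ra=\la u\ra$, so $e$ is tangent.

If $x$ has two non-degenerate eigenspaces, take $e=u+b$, with $u$ non-singular in one of them and $b\ne0$ singular in the other. We can make $e^\perp$ hyperbolic unless $x$ is an excluded orthogonal reflection. Otherwise we may assume that $(x-1)^2=0$. The form $((x-1)u,w)$ is alternating, or skew-hermitian of rank at least two, so some $u$ with $xu\ne u$ satisfies $((x-1)u,u)=0$. By adding to $u$ a vector of the totally singular space $(x-1)V$, we obtain a tangent vector of any prescribed non-zero norm.

\case{Case 3. $n$ is even and the minimal polynomial is quadratic.}

Here $V$ is unitary. Suppose first that the eigenspaces of $x$ are two complementary Lagrangians. This does not occur if $q=2$, nor in $\mathrm{SU}_4(3)$, and $\delta$ takes the values $n/2$ and $n/2-1$. So Lemma~\ref{l:lag} applies.

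Otherwise, the constructions in Case 2 give a tangent $e$. Put $b=b_+$ and $U=\la e,b\ra^\perp$, noting that $b$ is cyclic and $b_-\in\la b\ra$. Let $Y$ be the group of isometries fixing $e$ and $b$, and suppose that $K(gxg^{-1},y)\ne1$ for all $g\in Y$. Then for each $g$ there is an anti-unitary map $\sigma$, fixing $e$ and inverting $y$, that inverts $gxg^{-1}$ up to a scalar. Since $(xe,e)\ne0$, this scalar is $1$ and $\sigma b=b_-$. Thus $\sigma$ does not depend on $g$, and so $x$ centralises the normal subgroup $[Y,\sigma]$ of $Y$.

Write $U=\la b\ra\oplus U_0$, and let $z\in Y$ be trivial on $U_0^\perp$ and a scalar of order $q+1$ on $U_0$. As $\sigma$ inverts $z$ modulo $O_p(Y)$, the group $[Y,\sigma]$ contains every $Y$-conjugate of $z^2\ne1$. So $x$ stabilises every complement to $\la b\ra$ in $U$, and hence acts on $U$ as a scalar $\mu$. Then $(x-\mu)V\le\la e,b\ra$. But $(x-\mu)V$ is non-degenerate or totally isotropic, and $\la e,b\ra$ is neither. Therefore $x$ has rank one.
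\end{proof}

Call $x$ \emph{bad} if it is a transvection in $\UU_3(q)$, $\UU_4(3)$, $\UU_5(2)$ or $\UU_6(2)$, or an element of rank one in $\UU_4(2)$ or $\Omega_7(3)$. In $\Omega_7(3)$, the axis of such an element has minus type.

\begin{lem}\label{l:rankone}
In case {\rm(A)}, $x$ has a partner unless it is bad.
\end{lem}

\begin{proof}
Let $x$ be one of the exceptions in Lemma~\ref{l:A}, and suppose that it is not bad. For a transvection with $n$ even, $\delta$ takes the values $n/2$ and $n/2-1$, so Lemma~\ref{l:lag} applies. In the other cases write $V=U\perp(W\oplus W')$, with $W=\F_Q$ and $W'$ totally singular. Let $y\in T$ stabilise the summands and act as $\theta$ on $W$ and as $y_0$ on $U$, as follows.
\begin{itemize}
\item For a unitary transvection, $\dim U=3$, $|\theta|=Q-1$, and $y_0$ is irreducible of order $q^3+1$.
\item For a unitary reflection, $\dim U=2$, $|\theta|=Q-1$, and $y_0$ is a reflection if $q>2$, or a multiple of a transvection if $q=2$.
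\item In the orthogonal case, $\dim U=3$, $|\theta|=(Q-1)/2$, and $y_0$ is regular unipotent.
\end{itemize}
In the first two cases $y_0$ is chosen to make $\det y=1$. In each case $U$ is generated as a $\la y\ra$-module by a vector $u$ of the same type as the centre of $x$. We may therefore assume that this centre is $\la u+w\ra$, with $0\ne w\in W$.

The groups $\UU_4(3)$ and $\UU_6(2)$ contain no reflections, so Lemma~\ref{l:chiral} applies unless $T=\UU_5(4)$. Its conclusion holds there too. Indeed, $|y_0^5|=13$, so by Lemma~\ref{l:field} a semisimilarity inducing an element of $A_y$ either is linear and centralises $y$, or is semilinear for $a\mapsto a^4$ and inverts $y$, up to scalars. The latter cannot stabilise $W$, because $\theta^5$ has order $3$.

Now $W$ and $W'$ are the only irreducible submodules that are not self-dual, and $K$ fixes $\la u+w\ra$. So $K$ stabilises $W$, and each $g\in K$ is induced by an isometry commuting with $y$. It is scalar on the submodule $U\oplus W$ generated by $u+w$, and hence on $V$.
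\end{proof}

\begin{prop}\label{p:bad}
If $T$ is a unitary or orthogonal group in Table~\ref{tab:main}, then $G$ is semi-Frobenius if and only if $H_0\not\le H$.
\end{prop}

\begin{proof}
Let $x$ be bad, with centre $\la v\ra$. First take $y$ standard, and let $\sigma\iota$ be any anti-automorphism in $A_y$, with $\sigma e=e$. The vectors of $V_1$ fixed by $\sigma$ form a copy of $\F_Q$, on which the norm is $a\mapsto\Tr_{\F_Q/\F_q}(\lambda a^2)$ for some $\lambda\ne0$, and the non-zero ones are cyclic. Replacing $x$ by a $T$-conjugate, we may assume that $v=e+u$ for such a non-zero $u$. Then $K=\{1,\sigma\iota\}$. Since $S$ covers $\mathrm{Inndiag}(T)/T$, it follows that $G$ is semi-Frobenius unless $H$ contains $H_1=\la\mathrm{Inndiag}(T),\sigma\iota\ra$.

We have $H_1=H_0$ unless $T=\UU_4(3)$ or $\UU_6(2)$, where $|H_0:H_1|=2$. In these two cases, let $y$ have order $5$ or $7$, respectively, and stabilise complementary Lagrangians $W\ni v$ and $W'$. Then $K$ stabilises $W$. Since $3^i\equiv\pm1\pmod5$ forces $i$ to be even, and $2^i\not\equiv-1\pmod7$, we obtain $K\cap H_1\le\PGU(V)$. An isometry commuting with $x$ and $y$ acts on $W$ as a scalar of norm one, so $K\cap H_1=1$. This proves one implication.

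For the converse, take $x$ to be a reflection if $T=\UU_4(2)$, and suppose that $K\cap H_0=1$ for some $y$. Let $Z$ be the $\la y\ra$-module generated by $v$, and let $Y$ be the group of isometries fixing $Z$ pointwise. Then $Y$ centralises $x$ and is normalised by $y$. So $C_Y(y)=1$, and all elements of the coset $yY$ are $Y$-conjugate. This has three consequences. First, $Y$ contains no reflection, so $R=Z^\perp$ is totally singular and lies in $Z$. Secondly, in the unitary case $y$ has no eigenvalue of norm one on $R$, since it would then commute with a transvection in $Y$. Thirdly, by Witt's lemma, any isometry or anti-unitary map of $Z$ that conjugates $y|_Z$ to $\lambda y^{\pm1}|_Z$, where $\lambda\bar\lambda=1$, extends to a map of the same kind on $V$ that conjugates $y$ to $\lambda y^{\pm1}$.

If the characteristic polynomial of $y$ on $R$ is self-dual, for instance if $R=0$, then we apply the third remark to the map $\sum a_iy^iv\mapsto\sum\bar a_iy^{-i}v$. This gives a non-trivial element of $K\cap H_0$. So the polynomial is not self-dual. If $T=\Omega_7(3)$, then $\dim R\ne3$ since $v^\perp$ has minus type. Hence $\dim R=2$ and $\det y|_R=-1$. By the spinor norm, $y$ induces on $Z/R$ an element of $\mathrm{SO}_3(3)\setminus\Omega_3(3)=S_4\setminus A_4$. This acts as a transposition on the three points of the same type as $\la v\ra$, so $v$ does not generate $Z/R$, a contradiction.

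In the unitary case, $\dim R\ge2$ if $q=2$. Moreover, $\dim Z/R=n-2\dim R$ is not $1$ if $v$ is isotropic, and not $0$ otherwise. This eliminates $\UU_3(q)$, $\UU_4(2)$ and $\UU_5(2)$. If $T=\UU_6(2)$ and $Z=R$, then $y$ is irreducible on $Z$, with an eigenvalue $\theta$ satisfying $\theta^{21}=1$. Here the map $\sum a_iy^iv\mapsto\sum\bar a_i(\theta^7y)^iv$ yields a non-trivial automorphism in $K$.

In the remaining cases $T=\UU_4(3)$ or $\UU_6(2)$, and either $\dim Z/R=2$, or $Z=R$ has dimension $2$. Let $\lambda$ be the determinant of $y$ on this $2$-space. From $\det y=1$ we see that $\lambda\bar\lambda=1$, and that $y$ and $\lambda y^{-1}$ have the same characteristic polynomials on $R$ and on $Z/R$. So there is a linear map of $Z$ sending $y^iv$ to $a(\lambda y^{-1})^iv$, where $a\bar a=-1$. It is an isometry: if $Z\ne R$, then $t=(yv,v)$ satisfies $t=(y^2v,yv)=-\lambda\bar t$. Its extension inverts $x$ and $y$ in $T$, which is our final contradiction.
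\end{proof}

\begin{prop}\label{p:oeven}
If $T=\mathrm P\Omega_n^\pm(q)$ with $n\ge8$ even, then $x$ has a partner.
\end{prop}

\begin{proof}
Let $y$ be standard, and let $b_\pm$ and $c_\pm$ be the projections to $V_1$ of $x^{\pm1}f$ and $x^{\pm1}e$. Suppose that $K$ fixes $\la e\ra$ and $\la f\ra$. If one of these projections is cyclic, then an automorphism in $K$ is scalar on $V_1$, and it is trivial because $xV_0\ne V_0$. By Lemma~\ref{l:rotate}, we are therefore done if $b_+,b_-$ are independent, or if $c_+,c_-$ are.

\case{Case 1. $x$ fixes a singular point $\la e\ra$.}

We may assume that $x$ induces a non-scalar map $\bar x$ on $e^\perp/\la e\ra\cong V_1$. For otherwise, up to sign, $x-1$ has rank two, and we replace $e$ by a singular vector in $C_V(x)\setminus[V,x]$. Note that $\bar x$ is not a multiple of a reflection. Choose $f$ not to be an eigenvector. Then $K$ fixes $\la e\ra$ and $\la f\ra$, and $b_\pm\ne0$, so we may assume that $\la b_+\ra=\la b_-\ra=\la b\ra$. Expanding $x(x^{-1}f)=f$ shows that $\bar x$ fixes $\la b\ra$.

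Choose $y$ so that $b$ is cyclic, let $Y$ be the stabiliser of $b$ in $\mathrm O(V_1)$, and suppose that $K(gxg^{-1},y)\ne1$ for all $g\in Y$. Then $\sigma=\sigma_b$ inverts each $g\bar xg^{-1}$ up to a scalar, and evaluation at $b$ shows that the scalar does not depend on $g$. So $\bar x$ centralises $M=[Y,\sigma]\trianglelefteq Y$. Since $\sigma\pm1$ have rank $n/2-1\ge3$, the map $\sigma$ is not scalar on $B=b^\perp/(b^\perp\cap\la b\ra)$, formed in $V_1$.

If $b$ is non-singular, then the group induced by $M$ on $B$ contains $\Omega_{n-3}(q)$ or $\mathrm{Sp}_{n-4}(q)'$, according as $q$ is odd or even. Thus $\bar x$ is scalar on $B$, and so it is a scalar or a multiple of a reflection, a contradiction. If $b$ is singular, then $O_p(Y)\cong B$ is an absolutely irreducible $Y$-module, so $O_p(Y)\le M$. Hence $\bar x$ or $-\bar x$ lies in $O_p(Y)$ and gives a non-zero vector of $B$ fixed by $M$. Then $M$ is trivial on $B$, and $\sigma$ is scalar on $B$, again a contradiction.

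\case{Case 2. $x$ fixes no singular point, and $(e,xe)\ne0$ for some singular $e$.}

By the Chevalley--Warning theorem, $(f,xf)=0$ for some singular $f\ne0$. The non-orthogonality graph on singular points is connected, so we may assume that $(e,f)=1$. Then $K$ fixes $\la e\ra$ and $\la f\ra$, and the four projections are non-zero. Suppose that both pairs are dependent. Then $Z=V_0+xV_0$ and the totally singular $2$-space $J=\la f,xf\ra$ are $x$-invariant. Now $J$ is irreducible, and it is self-dual because $x$ has prime order in $T$. Since $e\notin J^\perp$ and $x$ is semisimple, $Z\cong J\oplus J$. So $x+x^{-1}$ is a scalar on $Z$, and this scalar is non-zero if $q$ is even. This forces $(e,xe)=0$, a contradiction.

\case{Case 3. $x$ fixes no singular point, and $(v,xv)=0$ for all singular $v$.}

By polarisation, $(x+x^{-1})v$ is orthogonal to every singular vector in $v^\perp$, so it lies in $\la v\ra$. Thus each $\la v,xv\ra$ is an irreducible totally singular submodule. If $n=8$, then $x$ fixes a totally singular $4$-space, and triality returns us to Case 1. Let $n\ge10$, and choose any $e$ and $f$. Then $Z=V_0+xV_0$ is a non-degenerate invariant $4$-space, $\la b_+\ra=\la b_-\ra$ and $\la c_+\ra=\la c_-\ra$. By Lemma~\ref{l:rotate} and symmetry, we may assume that $b=b_+$ is cyclic, and that $\la b\ra$ and $\la c_+\ra$ lie in different $A_y$-orbits. Put $U=Z^\perp$. For $g\in\Omega(U)$, the group $K(gxg^{-1},y)$ fixes $\la e\ra$, $\la f\ra$ and $\la b\ra$. If it is always non-trivial, then $\sigma_b$ stabilises $U$, and $x|_U$ centralises $[\Omega(U),\sigma_b]$ modulo scalars. This is impossible, since $\mathrm P\Omega(U)$ is simple and neither $\sigma_b$ nor $x$ is scalar on $U$.
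\end{proof}

\subsection{Exceptional groups}

Here we use fixed point ratios, in the manner of Liebeck and Shalev \cite{LS}. Let $\widehat T=\mathrm{Inndiag}(T)$ and $q=p^f$, and let $\Phi_i$ be the $i$th cyclotomic polynomial evaluated at $q$. For $\alpha\in A$, let $\varphi(\alpha)$ be the proportion of $x^{\widehat T}$ fixed by $\alpha$. Then $x$ has a partner if, for some $y$,
\begin{equation}\label{e:sum}
\textstyle\sum_\alpha\varphi(\alpha)<1,
\end{equation}
where $\alpha$ runs over one generator of each subgroup of prime order in $A_y$.

By \cite[Theorem 1]{LLS}, in any faithful transitive action of an almost simple group with socle $T$, a non-identity element fixes a proportion at most $1/\kappa$ of the points. Here $\kappa=52/7$ for $G_2(4)$; $\kappa=\Phi_6$ for ${}^2G_2(q)$, and for $G_2(q)$ with $q\ge5$; $\kappa=q^4$ for ${}^2F_4(q)$ with $q\ge8$; $\kappa=\Phi_{12}$ for ${}^3D_4(q)$, $F_4(q)$ and $E_6(q)$; $\kappa=\Phi_{18}$ for ${}^2E_6(q)$ and $E_7(q)$; and $\kappa=q^8(q^4-1)$ for $E_8(q)$. Applying this to the conjugates of $\la x\ra$ gives $\varphi(\alpha)\le1/\kappa$ for all $\alpha\notin\la\iota\ra$. This is usually too weak for the anti-automorphisms, so we compare two tori.

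\begin{lem}\label{l:tori}
Let $T$ have type $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$ or $E_7$, and let $S_1,S_2$ be maximal tori of $\widehat T$. If $y\in T$ and $C_{\Aut(T)}(y)=S_1$, then the anti-automorphisms contribute at most
\[
\frac{|S_1|}{|S_2|}\sum_{s\in S_2}\varphi(s)
\]
to the sum in \eqref{e:sum}.
\end{lem}

\begin{proof}
By Lang's theorem, $T$ has an automorphism $\sigma_i$ induced by an involution of the ambient algebraic group that inverts the algebraic torus containing $S_i$. All such involutions, including the elements of $S_i\sigma_i$, are conjugate under the algebraic group. By \cite{AS} and \cite[Table 4.5.1]{GLS}, they form a single $\widehat T$-class, unless $T=E_7(q)$ with $q$ odd. In that case there is one class inside $T$ and one outside, and half of $S_i\sigma_i$ lies in each. So the average of $\varphi$ over $S_i\sigma_i\iota$ does not depend on $i$. Finally, each conjugate of $x$ is fixed by at most as many elements of $S_2\sigma_2\iota$ as of $S_2$.
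\end{proof}

\begin{prop}\label{p:ex}
If $T$ is an exceptional group, including ${}^2F_4(2)'$, then $x$ has a partner.
\end{prop}

\begin{proof}
\emph{Case 1. $T={}^2B_2(q)$, ${}^2G_2(q)$, $E_8(q)$, or ${}^2F_4(q)$ with $q\ge8$.}

In the last three groups, let $y$ generate a self-centralising torus of order $q+\sqrt{3q}+1$, $\Phi_{30}$ or $q^2+\sqrt{2q^3}+q+\sqrt{2q}+1$, respectively. Then $|A_y|\le2f|y|<\kappa$. In ${}^2B_2(q)$ take $|y|=q-1$, so that $A_y$ is dihedral of order $2(q-1)$. At most $2(q-1)$ of the $(q^2+1)(q-1)$ involutions invert $x$, and at most a proportion $1/(q^2+1)$ of the conjugates of $x$ lie in $\la y\ra$. So the proportion of conjugates with a non-trivial stabiliser in $A_y$ is at most $(2q-1)/(q^2+1)<1$.

\case{Case 2. $T$ appears in Table~\ref{tab:tori}.}

\begin{table}[ht]
\caption{The tori used in Proposition~\ref{p:ex}.}\label{tab:tori}
\begin{tabular}{llllll}
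\toprule
$T$&$|S_1|$&$w$&$|S_2|$&$\nu$&$c$\\ \midrule
$G_2(q)$, $q\ge4$&$\Phi_6$&$6$&$\Phi_3$&$2$&$q^6-q^3$\\
${}^3D_4(q)$&$\Phi_{12}$&$4$&$\Phi_3^2$&$4(q^2+q)$&$q^{16}$\\
$F_4(q)$, $q\ge3$&$\Phi_{12}$&$12$&$\Phi_8$&$1$&$q^{16}$\\
$E_6(q)$&$(q^2-1)\Phi_8$&$8$&$\Phi_9$&$2$&$q^{30}$\\
${}^2E_6(q)$, $q\ge3$&$(q^2-1)\Phi_8$&$8$&$\Phi_{18}$&$2$&$q^{30}$\\
$E_7(q)$&$(q-1)\Phi_9$&$18$&$(q+1)\Phi_{18}$&$3(q+1)$&$q^{30}$\\
\bottomrule
\end{tabular}
\end{table}

In the table, $S_1$ is cyclic (see \cite{DF} for types $E_6$ and $E_7$) and $w=|N_{\widehat T}(S_1):S_1|$. At most $\nu$ non-identity elements of $S_2$ have a centraliser in $\widehat T$ larger than $S_2$, and each non-trivial semisimple class has at least $c$ elements.

Let $y$ generate $S_1\cap T$. Then $y$ is regular, $C_{\widehat T}(y)=S_1$, and $y$ is $\Aut(T)$-conjugate to $y^p$ and to $y^{-1}$. By Zsigmondy's theorem, $p$ has order $6f$, $12f$, $12f$, $8f$, $8f$ and $9f$ modulo $|y|$ in the respective rows. In the last three rows $-1$ is not a power of $p$ modulo $|y|$, since $|y|>q^4+1$ for $E_6(q)$ and ${}^2E_6(q)$, and $|y|>q^{9/2}+1$ for $E_7(q)$. Comparison with $w|\Aut(T):\widehat T|$ now gives $C_{\Aut(T)}(y)=S_1$. For $G_2(3^f)$ and $F_4(2^f)$ we must also exclude an involutory graph-field automorphism, but its centraliser ${}^2G_2(q)$ or ${}^2F_4(q)$ has no element of order $|y|$.

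Let $\omega$ be the number of prime divisors of $|S_1|$. By Lemma~\ref{l:tori}, the sum in \eqref{e:sum} is at most
\[
\frac\omega\kappa+\frac{|S_1|}{|S_2|}\left(1+\frac\nu\kappa+\frac{|S_2|^2}{c}\right).
\]
This is less than $1$ in every case, by direct evaluation for $q\le5$ and by the bound $\omega\le\log_2|S_1|$ for $q\ge7$.

\case{Case 3. $T={}^2F_4(2)'$, $F_4(2)$, ${}^2E_6(2)$ or $G_2(3)$.}

Take $|y|=13$, $17$, $19$ or $13$, so that $S_1=C_{\Aut(T)}(y)$ has order $13$, $17$, $57$ or $13$, respectively. In the first three groups we apply Lemma~\ref{l:tori}, together with the bound $\varphi(s)\le|C_T(s)|/|x^T|$. For ${}^2F_4(2)'$ let $S_2=5^2$; the proof of the lemma remains valid, since $S_1$ and $S_2$ are both inverted by involutions in class 2B. Here $|C_T(s)|=50$ for $1\ne s\in S_2$, and $|x^T|\ge1755$. For $F_4(2)$ let $S_2=7^2$, so that $|C_T(s)|=1176$ and $|x^T|\ge69615$. For ${}^2E_6(2)$ let $|S_2|=99$. Then $90$ elements of $S_2$ have centralisers of order at most $198$, the other eight non-identity elements have $\varphi(s)\le1/57$, and $|x^T|>10^6$. In these three cases the sum in \eqref{e:sum} is less than $0.9$.

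Finally, $G_2(3)$ has a single class of $7371$ involutions $\sigma$. If $|x|=3$, then $N_T(\la x\ra)$ lies in a parabolic subgroup of index $364$, and so $\varphi(\sigma\iota)\le20/364$. If $|x|=2$, then $C_T(x)$ is non-abelian of order $576$, so it has at most $432$ involutions. Otherwise $|C_T(x)|\le13$. Thus $13\varphi(\sigma\iota)<0.8$, while $\varphi(y)\le13/728$.
\end{proof}

\subsection{The classification and the valency}\label{ss:val}

Theorem~\ref{t:main}(i) now follows from Propositions~\ref{p:known}, \ref{p:l2}--\ref{p:l34}, \ref{p:sp}, \ref{p:bad}, \ref{p:oeven} and \ref{p:ex}, and Lemma~\ref{l:rankone}. Together with Theorem~\ref{t:H}, it gives Corollary~\ref{c:simple}. The next result implies Theorem~\ref{t:cnc} for $k=2$.

\begin{cor}\label{c:val}
If $k=2$, then $\Sigma(G)$ has valency greater than $|T|/2$.
\end{cor}

\begin{proof}
We may assume that $G$ is not semi-Frobenius. In $\LL_2(q)$, more than half of the elements are non-trivial and fix a point. These are adjacent to $1$ by Proposition~\ref{p:l2}, whose first paragraph also applies within $H$ for the first and third pairs in \eqref{e:small}. For the second pair, $x=(1,2,3,4,5)$ and $y=(1,6)(2,3,5,4)$ satisfy $K(x,y)\cap H=1$, so $1$ is adjacent to all $234$ elements of order $4$ or $5$.

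For $\UU_3(q)$, $\LL_3(4)$, $\UU_4(3)$, $\UU_5(2)$ and $\UU_6(2)$, every non-neighbour of $1$ is a $p$-element. There are $|T|_p^2<|T|/2$ of these \cite[15.1]{St}. For $\Omega_7(3)$ every non-neighbour is a $2$-element, and these make up less than half of $T$. For $\UU_4(2)$, the $14454$ elements in the classes 2B, 3C, 3D, 4B, 5A and 6C--6F have a power of prime order that is not bad, and $|T|=25920$.
\end{proof}

\section{Diagonal type groups with at least three factors}\label{s:many}

Put $n=|T|$ and $N=n^{\ell-1}$. By Theorem~\ref{t:H} and Proposition~\ref{p:known}, we may assume that
\[
\ell\ge2,\qquad N<k\le nN,\qquad A_k\le G,\qquad b(G)=\ell+1.
\]
In particular, $N\ge n\ge60$. We write elements of $T^\ell$ as pairs $(t,c)$ with $c\in T^{\ell-1}$.

\subsection{Semi-Frobenius groups}

The following result completes the proof of Theorem~\ref{t:main}.

\begin{prop}
If $k\in\{N+1,N+2\}$ and $S_k\not\le G$, then $G$ is semi-Frobenius.
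\end{prop}

\begin{proof}
Let $\mathbf x\in T^k$ be non-constant. We may assume that $1$ is a most frequent entry, occurring $r\ge2$ times. Give two indices $j$ with $x_j=1$ the column $(1,1)$. We shall give the other indices distinct columns $(x_j,c_j)$ with $c_j\ne1$, so that the stabiliser in $\Gamma_\ell$ of the resulting multiset lies in $\Aut(T)$. By Lemma~\ref{l:columns}(i), it suffices to make this stabiliser trivial.

Choose $u,v\in T^{\ell-1}$ whose first coordinates generate $T$. If $k=N+1$, then $\mathbf x$ is not constant on the remaining indices. We set $c_j=u$ for two indices with different $x_j$, omit $v$, and use every other non-identity element once. If $k=N+2$ and $r=2$, we do the same, but use $u$ for three indices with distinct $x_j$. In both cases the stabiliser fixes $u$ and $v$.

If $k=N+2$ and $r\ge3$, then two of the remaining entries are $1$ and $t\ne1$. Choose $u$ whose first coordinate generates $T$ together with $t$. Use $u$ for these two indices, and every other non-identity element once. Then the stabiliser fixes $u$ and $t$.
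\end{proof}

\subsection{Common neighbours}

We first give a condition for adjacency.

\begin{lem}\label{l:adm}
Let $\mathbf y$ be a tuple over $T$ in which each element occurs at most $N$ times. Suppose that, for some $X\subseteq T$, the number of entries lying in $X$ is congruent modulo $N$ to some $r_1\in[3,N-3]$. Then $\mathbf y$ is the first row of an array whose columns are distinct and form a rigid subset of $T^\ell$.
\end{lem}

\begin{proof}
List the indices $j$ with $y_j\in X$ so that equal entries are consecutive, and assign to them the elements $c_j\in T^{\ell-1}$ cyclically, in some order. The columns $(y_j,c_j)$ are distinct. The elements of $T^{\ell-1}$ are used equally often, except that those in a set $R_1$ of size $r_1$ are used once more, and we are free to choose $R_1$. Treat the other indices in the same way, obtaining an arbitrary set $R_2$ of some size $r_2<N$.

The size of $R_1\triangle R_2$ can take every second value from $|r_1-r_2|\le N-3$ up to $\min(r_1+r_2,2N-r_1-r_2)\ge3$. By Lemma~\ref{l:columns}(ii), we can make $R_1\triangle R_2$ rigid. An element of $\Gamma_\ell$ stabilising the set of columns preserves the number $\mu(c)$ of columns with second component $c$. It therefore stabilises $R_1\triangle R_2$, and so it is a translation by some $(g,1)$. Then $|g|$ divides every $\mu(c)$. As $\mu$ takes two consecutive values, $g=1$.
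\end{proof}

Fix $\mathbf x\in T^k$. If $[\mathbf y]$ and $[\mathbf{yx}]$ are both adjacent to $[\mathbf1]$, then $[\mathbf{yx}]$ is a common neighbour of $[\mathbf1]$ and $[\mathbf x]$. So we must spread the entries of $\mathbf y$ and $\mathbf{yx}$ evenly over $T$ at the same time. This resembles the problem solved by Hall \cite{Hall} for abelian groups. Our substitute uses the partition underlying Walker's alias method \cite{W}.

Let $k<nN$. We claim that the indices can be partitioned into $N$ \emph{boxes}, each of size $\lfloor k/N\rfloor$ or $\lceil k/N\rceil$, so that $\mathbf x$ takes at most two values on each box. To see this, sort the indices by the value of $x_j$ into $N\ge n$ classes, some possibly empty. The size of any box lies between the sizes of a smallest class and a largest class. Fill one box with the whole of the former and part of the latter, and continue by induction on the common number of boxes and classes. We call a box \emph{short} if it has fewer than $n$ elements. There are $\min(nN-k,N)$ short boxes.

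\begin{lem}\label{l:blocks}
Merge all boxes of size $n$ with one short box, and call the parts of the resulting partition \emph{blocks}. Then there exists $\mathbf y\in T^k$ such that, on a block made from $r$ boxes, each element of $T$ occurs at most $r$ times in $\mathbf y$ and at most $r$ times in $\mathbf{yx}$. This remains true if the entries of $\mathbf y$ on any one block are multiplied on the left by an element of $T$.
\end{lem}

\begin{proof}
Consider a short box on which $\mathbf x$ takes the values $g$ and $h$, and put $u=gh^{-1}$. List $T$ by running through each left coset of $\la u\ra$ in the order $a,au,au^2,\dots$. Use an initial segment of the list for the indices with $x_j=g$, skip one element, and use the following elements for the other indices. Then the $y_j$ are distinct, and so are the elements $y_jx_jh^{-1}$.

For a box of size $n$, treat all but one index in this way, and give the last index the unused value. Then the $y_j$ are distinct, and the $y_jx_j$ have at most one repetition. By a left translation we can move the repeated value anywhere. Now add these boxes to the chosen short box one at a time. When $r$ boxes have been merged, some element of $T$ occurs fewer than $r$ times in $\mathbf{yx}$, and we move the next repeated value to it.
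\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cnc}]
By Corollary~\ref{c:val}, we may keep the assumptions of this section. Put $s=nN-k$. If $s\ge1$, choose $\mathbf y$ as in Lemma~\ref{l:blocks}, so that all multiplicities in $\mathbf y$ and $\mathbf{yx}$ are at most $N$.

\case{Case 1. $s\ge3$.}

If $s\le N-3$, then Lemma~\ref{l:adm} applies to both tuples with $X=T$. Otherwise, at least twelve blocks are single short boxes. Translate three of them so that $1$ occurs in $\mathbf y$ on each, and three so that it does not. Use six more in the same way for $\mathbf{yx}$. Then Lemma~\ref{l:adm} applies with $X=\{1\}$. In either case, Lemma~\ref{l:columns}(i) gives the required adjacencies.

\case{Case 2. $s\le2$ and $S_k\le G$.}

By Theorem~\ref{t:H}, $s=2$. Write $G=T^k.(O\times S_k)$ and let $G_2=T^2.(O\times S_2)$. An array with $\ell$ rows gives a base for $G$ if and only if its columns are distinct and the two missing columns give a base for $G_2$. Thus $b(G_2)\le\ell+1$. Let $\Delta$ be the set of neighbours of $1$ in $\Sigma(G_2)$, which is a union of conjugacy classes. A tuple in which $a$ and $a'$ occur $N-1$ times, and all other elements occur $N$ times, gives a neighbour of $[\mathbf1]$ whenever $a^{-1}a'\in\Delta$.

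There are two blocks. On the $i$th, one value $a_i$ is deficient in $\mathbf y$, and one value $a_iz_i$ is deficient in $\mathbf{yx}$. By translating, we can choose each $a_i$ freely without changing $z_i$. So we need $t=a_1^{-1}a_2$ with $t\in\Delta$ and $tz_2z_1^{-1}\in\Delta$. Such a $t$ exists, since $|\Delta|>n/2$ by Corollary~\ref{c:val}.

\case{Case 3. $s\le2$ and $S_k\not\le G$.}

Here Lemma~\ref{l:columns}(i) allows one repeated column, and we apply the following constructions to each of $\mathbf y$ and $\mathbf{yx}$. If $s=2$, delete one entry, apply Lemma~\ref{l:adm} with $X=T$, and restore the entry by repeating a column. If $s=1$, then after a left translation the deficient value is some $a\ne1$. Choose $c\in T^{\ell-1}$ whose first coordinate generates $T$ together with $a$. Take all of $T^\ell$, with $(1,1)$ repeated and with $(a,1)$ and $(1,c)$ omitted. This multiset is rigid.

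If $s=0$, apply Lemma~\ref{l:blocks} to the first $k-1$ indices, and choose $y_k$ so that neither $y_k$ nor $y_kx_k$ is the deficient value of its tuple. After a left translation, $1$ occurs $N+1$ times, some $a\ne1$ occurs $N-1$ times, and all other elements occur $N$ times. With $c$ as before, take all of $T^\ell$, with $(1,1)$ repeated and $(a,c)$ omitted. This multiset is also rigid.
\end{proof}

\section{Almost simple groups}\label{s:as}

\begin{proof}[Proof of Theorem~\ref{t:l2}]
By \cite[Theorem 4.22]{BH}, the common neighbour property holds if $b(G)=2$. By \cite[Theorem 1.6]{FHLR}, $\Sigma(G)$ is complete in all other cases, unless the stabiliser has type $\GL_2(q_0)$ with $q=q_0^2\ge16$. So assume that the stabiliser has this type. Then $G\le\mathrm{P\Sigma L}_2(q)$ and $b(G)=3$ \cite[Proposition 4.5]{FHLR}. Write $q=p^f$, $F_0=\F_{q_0}$ and $d=(2,q-1)$. We identify $\Omega$ with the set of images of $F_0\cup\{\infty\}$ under $\LL_2(q)$, which we call \emph{circles}. The circles through $\infty$ are the affine lines $a+\theta F_0$ with $\theta$ a square in $\F_q^\times$. They have $(q_0+1)/d\ge3$ directions.

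We claim that two distinct circles with a common point are adjacent. If they have two common points, then we may assume that they are $F_0$ and $\theta F_0$. The lines through $1$ in the other $(q_0+1)/d-2$ directions meet $\theta F_0$ in distinct points $z\notin F_0$. For each odd prime $r$ dividing $f$, the line $\theta F_0$ contains at most $q_0^{1/r}-1$ non-zero elements of $\F_{q^{1/r}}$. The sum of these numbers is less than $(q_0+1)/d-2$, so we can choose the third line so that $z$ generates $\F_q$ over $\F_p$. An element fixing all three circles fixes $\infty$, $0$, $1$ and $z$, and is therefore trivial.

If the circles have just one common point, then we may assume that they are $F_0$ and $a+F_0$. Take $\theta F_0$ as the third circle, where $\theta$ generates the group of squares. An element fixing all three has the form $z\mapsto cz^{p^i}$, with $c\in F_0$ and $p^i\equiv1\pmod{(q_0+1)/d}$. By Lemma~\ref{l:field} (which is not needed for prime $q_0$), $p^i$ is a power of $q_0$. As $q_0\equiv-1$, it is a power of $q$. The element also fixes the non-zero point where $\theta F_0$ meets $a+F_0$, so it is trivial. This proves the claim.

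Given two circles, choose distinct points, one on each. At least three circles pass through both points, and one of them is a common neighbour. Finally, $\Sigma(G)$ has edges whose circles meet in one point and edges whose circles meet in two, so it is not $G$-arc-transitive.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AS} M. Aschbacher and G.M. Seitz, \emph{Involutions in Chevalley groups over fields of even order}, Nagoya Math. J. \textbf{63} (1976), 1--91.
\bibitem{BG} T.C. Burness and M. Giudici, \emph{On the Saxl graph of a permutation group}, Math. Proc. Cambridge Philos. Soc. \textbf{168} (2020), 219--248.
\bibitem{BH} T.C. Burness and H.Y. Huang, \emph{On the Saxl graphs of primitive groups with soluble stabilisers}, Algebr. Comb. \textbf{5} (2022), 1053--1087.
\bibitem{ATLAS} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.
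\bibitem{DF} D.I. Deriziotis and A.P. Fakiolas, \emph{The maximal tori in the finite Chevalley groups of type $E_6$, $E_7$ and $E_8$}, Comm. Algebra \textbf{19} (1991), 889--903.
\bibitem{F} J.B. Fawcett, \emph{The base size of a primitive diagonal group}, J. Algebra \textbf{375} (2013), 302--321.
\bibitem{FHLR} S.D. Freedman, H.Y. Huang, M. Lee and K. Rekv\'enyi, \emph{On the generalised Saxl graphs of permutation groups}, arXiv:2410.22613.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{GK} R.M. Guralnick and W.M. Kantor, \emph{Probabilistic generation of finite simple groups}, J. Algebra \textbf{234} (2000), 743--792.
\bibitem{Hall} M. Hall, Jr., \emph{A combinatorial problem on abelian groups}, Proc. Amer. Math. Soc. \textbf{3} (1952), 584--587.
\bibitem{H} H.Y. Huang, \emph{Base sizes of primitive groups of diagonal type}, Forum Math. Sigma \textbf{12} (2024), e2.
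\bibitem{Hthesis} H.Y. Huang, PhD thesis, University of Bristol.
\bibitem{HR} H.Y. Huang and C.M. Roney-Dougal, \emph{Greedy bases and relational complexity of diagonal type groups}, arXiv:2605.16032.
\bibitem{KL} P.B. Kleidman and M.W. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge University Press, 1990.
\bibitem{LLS} R. Lawther, M.W. Liebeck and G.M. Seitz, \emph{Fixed point ratios in actions of finite exceptional groups of Lie type}, Pacific J. Math. \textbf{205} (2002), 393--464.
\bibitem{LL} D. Leemans and M.W. Liebeck, \emph{Chiral polyhedra and finite simple groups}, Bull. Lond. Math. Soc. \textbf{49} (2017), 581--592.
\bibitem{LS} M.W. Liebeck and A. Shalev, \emph{Simple groups, permutation groups, and probability}, J. Amer. Math. Soc. \textbf{12} (1999), 497--520.
\bibitem{RT} A. Rizzoli and A.R. Thomas, \emph{Common neighbour conjectures for Saxl graphs fail at every base size}, arXiv:2609.01367.
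\bibitem{S} D. Singerman, \emph{Symmetries of Riemann surfaces with large automorphism group}, Math. Ann. \textbf{210} (1974), 17--32.
\bibitem{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).
\bibitem{W} A.J. Walker, \emph{An efficient method for generating discrete random variables with general distributions}, ACM Trans. Math. Software \textbf{3} (1977), 253--256.
\end{thebibliography}

\end{document}
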